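# Six, seven and eight circles on a square flat torus, without computer search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musin and Nikitenko determined all optimal packings of 6, 7 and 8 congruent circles on a square flat torus by a computer enumeration of contact graphs. We prove their three theorems, including the complete lists of optimal arrangements, by elementary plane geometry. For six circles we show that three of them touch one another. For seven and eight we show that two centers are antipodal.

## 1. Preface

### 1.1. History

Optimal packings of a few equal circles in a container are usually easy to guess and hard to certify; see [1]. Two classical methods exist. One cuts the container into pieces too small to hold two centers, as Schaer, Meir and Melissen did for the square [9, 11, 12]. The other studies rigid contact graphs, as Schütte, van der Waerden and Danzer did for the sphere [6, 13]. We use both for six circles. For seven we rely instead on the order of the centers along the coordinate axes.

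### 1.2. The formal statement

Let $d(N)$ be the largest possible minimal distance between $N$ points of $\mathbb R^2/\mathbb Z^2$. We rescale. A *packing* is a set of points of $\mathbb R^2/L\mathbb Z^2$ with mutual distances at least 1. It is *optimal* if $L$ has its least possible value $1/d(N)$.

### 1.3. Known results for the torus

The cases $N\le5$ were solved in [7], and conjectures for larger $N$ appear in [4]. Musin and Nikitenko [10] settled $N=6,7,8$. Their proof enumerates toroidal graphs (252 for $N=6$ alone) and treats each by interval branch and bound, which took weeks for $N=7$. It ends by isolating the roots of a system of 27 polynomial equations. Smirnov and Voloshinov [14] confirmed these optima, and the conjectured one for $N=9$, with a global optimization solver.

We know of no earlier proof for $N=6,7,8$ without a computer, and we use no result of [10] or [14]. All decimals below can be checked on a pocket calculator.

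## 2. Main results

The theorems and arrangements are those of [10]. Put $h=\sqrt3/2$ and $e(\theta)=(\cos\theta,\sin\theta)$. Let $L_6=2.497468\ldots$ be the larger root of $2L^2-(1+3\sqrt3)L+3=0$.

**Theorem 1.** *We have*
$$d(6)=\frac1{L_6}=\frac{\sqrt3}2-\frac{\sqrt2\sqrt{3\sqrt3+2}}6+\frac16 .$$
*Up to isometry the only optimal packing is*
$$(0,0),\ (1,0),\ (\tfrac12,h),\ (1+k,w),\ (\tfrac12+k,h+w),\ (\tfrac32+k,h+w),$$
*where $k=(L_6-1)/2$ and $w=\sqrt{1-k^2}$.*

For $L=1+\sqrt3$ put $m=L/2=h+\frac12$, $c=m-1$, $o=(0,0)$, $o^*=(m,m)$ and $e_j=e(j^\circ)$.

**Theorem 2.** *We have $d(7)=1/(1+\sqrt3)$. Up to isometry the optimal packings are:*

- (a) *$o,o^*,e_{60},e_{120},e_{240},e_{300}$, and a free point in the hole around $(m,0)$;*
- (b) *$o,o^*,e_{30},e_{90},e_{150},e_{240},e_{300}$;*
- (c) *$o,o^*,e_0,e_{90},e_{150},e_{240},e_{300}$.*

**Theorem 3.** *We have $d(8)=1/(1+\sqrt3)$. Up to isometry the only optimal packing is* (b) *together with $(m,-c)$.*

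One checks directly that these sets are packings, using Lemma 1 for the first.

## 3. Basic definitions and preliminary results

We lift packings to the plane. A *step* is a vector joining lifts of two different points. Its *width* and *height* are the absolute values of its coordinates. Steps of length 1 are *contacts*, and they are the edges of the *contact graph*.

Put $f(y)=\sqrt{1-y^2}$ for $|y|\le1$, and $f(y)=0$ otherwise. A step of height $y$ has width at least $f(y)$, and vice versa. The function
$$F(u,v)=f(u)+f(v)+f(u+v)$$
is strictly concave on the triangle $u,v\ge0$, $u+v\le1$.

**Proposition 3.1 (strip rule).** *Let $2<L<3$ and $w=f\big((L-1)/2\big)$. If three points of a packing have ordinates $y$, $y+u$, $y+u+v$, with $(u,v)$ in this triangle, then $F(u,v)\le L$. Hence the ordinates of any three points spread over at least $w$. Equality holds only for the triple $(0,0),(1,0),((L+1)/2,w)$, up to translations and reflections. The same is true with the axes exchanged.*

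*Proof.* The three abscissae cut a circle of length $L$ into arcs of lengths at least $f(u)$, $f(v)$, $f(u+v)$. By concavity $F(u,v)\ge1+2f(u+v)$, with equality only if $uv=0$. ∎

The next fact is due to Connelly [2]; see also [3].

**Proposition 3.2.** *For every optimal packing there is another whose contacts are among those of the first, with the same vectors, and whose contact graph has a component with $n\ge2$ vertices and at least $2n-1$ edges.*

*Proof.* Among the packings with the first property choose one with the fewest contacts. By optimality it has at least one. Suppose a component has $n\ge2$ vertices and at most $2n-2$ edges, and fix one of its vertices. Any $2n-2$ linear forms in $2n-2$ variables are simultaneously nonnegative at some nonzero vector. So the other vertices have velocities, not all zero, that shorten no edge to first order. Move them slightly along straight lines. Every edge with nonzero relative velocity becomes longer, and the others are unchanged. This contradicts minimality. ∎

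**Proposition 3.3.** *Let $V_1\dots V_n$ be a simple polygon, where consecutive vertices may coincide. Let $K_i$ be within distance 1 of $V_i$ and $V_{i+1}$. A point of the polygon at distance at least 1 from all the $V_i$ lies on the closed broken line $K_1\dots K_n$, or that line winds around it.*

*Proof.* The boundary of the polygon is the sum of the broken line and the boundaries of the triangles $V_iV_{i+1}K_i$ and $V_iK_iK_{i-1}$. Every point of these triangles, other than the $K_j$, is at distance less than 1 from $V_i$ or $V_{i+1}$. For a triangle of the first kind, split it by its median. ∎

## 4. The idea of the proof

Six points with eleven contacts must contain an equilateral triangle. Its position has one parameter, and the room it leaves can be cut into two pieces of diameter at most 1.

For seven points we fix $L=1+\sqrt3$ and classify all packings. Call two points *antipodal* if they differ by $(m,m)$. The Erdős–Szekeres theorem leads to four points forming a narrow barrier around the torus, which we call a *fence*. Three more points fit beside a fence only if some pair is antipodal. Once there is an antipodal pair, the equality case of the strip rule locates all the other points.

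## 5. Technical details

### 5.1. The torus of side $L_6$

For $0\le\alpha\le45^\circ$ define $\mu(\alpha)$ and $\nu(\alpha)$ by
$$e(\alpha)+e(\mu)+e(-\nu)=(L,0),\qquad \mu>-\nu .$$
Thus $\mu=\gamma-\psi$ and $\nu=\gamma+\psi$, where $2\cos\gamma=|(L,0)-e(\alpha)|$ and $\tan\psi=\sin\alpha/(L-\cos\alpha)$. The function $\mu$ decreases. The values we need are in the Appendix.

**Lemma 1.** *Let $L=L_6$.*

- (a) *The points $e(\alpha)$ and $(L,0)+e(180^\circ-\beta)$ are at distance less than 1 exactly when $-\mu(\alpha)<\beta<\nu(\alpha)$.*
- (b) *$\sin\nu$ is a concave function of $\sin\alpha$.*
- (c) *$\sin\nu(30^\circ)=(L-1)/2=\cos\nu(0)$. Moreover $\nu(\theta)+\nu(30^\circ-\theta)\ge90^\circ$ for $0\le\theta\le15^\circ$, with equality only at $\theta=0$.*

*Proof.* The two extreme values of $\beta$ in (a) give the intersection points of two unit circles.

The distance in (a) is at most 1 exactly when $|\sin\alpha-\sin\beta|\le1$ and
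$$f(\sin\alpha)+f(\sin\beta)+f(\sin\alpha-\sin\beta)\ge L .$$
This is a convex condition on the two sines, which gives (b).

For $\alpha=30^\circ$ we have $\sin\nu-\sin\mu=\frac12$ and $(\sin\nu+\sin\mu)^2=(4-D)(L-h)^2/D$, where $D=(L-h)^2+\frac14$. The identity
$$D\big[(L-h)^2+(L-\tfrac32)^2\big]-4(L-h)^2=L(L-1)\big(2L^2-(1+3\sqrt3)L+3\big)$$
gives $\sin\nu+\sin\mu=L-\frac32$. Hence $\sin\nu(30^\circ)=(L-1)/2$, which is $\cos\nu(0)$ by definition. The inequality follows from (b), since $\nu(15^\circ)$ exceeds both $\nu(0)$ and $\nu(30^\circ)$. ∎

### 5.2. The torus of side $1+\sqrt3$

Here $w=\frac12$. A step is *flat* if its height is less than $\frac12$, *steep* if its width is less than $\frac12$, and *slanted* otherwise. Write $\rho$ for its width plus its height. Put
$$\kappa=2-\sqrt3,\qquad t(x,y)=x-y,\qquad \Lambda(\delta)=\sqrt{2-(m-\delta)^2}.$$
The function $\Lambda$ is concave and increasing on $[0,c]$, with $\Lambda(0)=c$ and $\Lambda(c)=1$.

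**Lemma 2.**

- (a) *A flat step of width $x$ and height $y$ has $x>h$ and $x+\kappa y\ge1$; likewise for steep steps. A slanted step has $\rho\ge m$, with equality only if its sides are $h$ and $\frac12$.*
- (b) *Two consecutive steps through three different points, directed into the same closed quadrant, have total $\rho\ge1+m$, unless one is flat and the other steep.*
- (c) *Suppose a rectangle has points of the packing at two opposite corners and contains a third point. Let its longer side be $m-\delta\le m$, and its shorter side be less than $m$. Then one step from the third point to these corners is flat and the other is steep. If the flat one has width $A$ and height $u$, then*
$$u+f(u)\le m-\delta,\qquad \delta\le c,\qquad u\le\tfrac12-m\delta,\qquad A-u\ge\Lambda(\delta).$$

*Proof.* Part (a) compares arcs of the unit circle with their chords.

In (b), the claim is clear if a step is slanted. Two flat steps have total height at least $\frac12$ by the strip rule, so their total $\rho$ is at least $2+(1-\kappa)/2=1+m$. Two steep steps are treated in the same way.

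In (c), the total $\rho$ is less than $2m$, so some step is not slanted. If it is flat, the other has width less than $m-h=\frac12$ and is steep; the steep case is symmetric. If $u+f(u)>m-\delta$, the steep step would have width less than $u$ and height less than $f(u)$, which is impossible. The remaining inequalities follow from $f(u)\ge1-\kappa u$ and $(f(u)+u)^2+(f(u)-u)^2=2$. ∎

Order the points cyclically by abscissa and by ordinate, resolving ties arbitrarily. A set of $j$ points is an *increasing* or *decreasing $j$-cycle* if the two orders agree, or are opposite, on it. Its steps can then be taken in one closed quadrant, with total $\rho=2L=4m$. In particular $j\le5$.

**Lemma 3.** *A packing of seven points has no monotone 5-cycle.*

*Proof.* Take an increasing one. At most one step is slanted, as $2m+3>4m$. Three flat steps of total width $W\le L$ would have total $\rho\ge W+(3-W)/\kappa\ge L+1$, leaving less than 2 for the other two. The same holds for steep steps. So exactly one step is slanted, and the other four have total $\rho\le3m<4.1$. By Lemma 2(b) these four alternate. We may assume that they form a path $P_1\dots P_5$, with $P_i=(x_i,y_i)$, whose steps are flat, steep, flat, steep.

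By Lemma 2(a), $y_4-y_1\le1+0.1/(1-\kappa)<1.14$. Suppose another point has ordinate in $[y_1,y_4]$. By the strip rule this ordinate is at least $\frac12$ from both ends, hence within $0.64$ of each of $y_1,\dots,y_4$. So its abscissa is at least $f(0.64)>0.76$ from each of $x_1,\dots,x_4$. This is impossible, since these cut the circle into arcs shorter than $1.1$. Likewise no other point has abscissa in $[x_2,x_5]$.

By the strip rule the two other points $r,r'$ therefore lie in
$$[x_4+\tfrac12,\ x_3+L-\tfrac12]\times[y_3+\tfrac12,\ y_2+L-\tfrac12].$$
Both sides of this rectangle are shorter than $h$, so $r\to r'$ is slanted. Let $r$ be the left one.

If $r'$ is higher, then $P_2P_3P_4rr'$ is an increasing 5-cycle. Alternation makes $P_4\to r$ steep, which it is not.

If $r'$ is lower, the slanted steps $r\to r'\to P_3+(L,0)$ give $t(r)\le t(P_3)$. There is no 6-cycle, so $r$ lies below and to the right of $P_5$ or of $P_1+(L,L)$. Thus $t(r)\ge1+\min\big(t(P_5),t(P_1)\big)$. But $t(P_3)$ differs from both $t(P_1)$ and $t(P_5)$ by at most $1.1-c<1$. ∎

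## 6. Proof of Theorem 1

Take an optimal packing of six points, so $L\le L_6$. Some three points have ordinates spread over at most $L/3$. The strip rule gives $1+2f(L/3)\le L$, so $L>2.29$.

### 6.1. First step: finding an equilateral triangle

Suppose the packing contains no unit equilateral triangle. By Proposition 3.2 we may assume that the contact graph, which is simple, contains nine edges on five vertices or eleven edges on six.

Then it contains $K_4$, or a *wheel*, that is, a vertex joined to a 4-cycle. This is clear for five vertices. For six, at most four edges are missing. If two vertices cover them, a $K_4$ remains. Otherwise they lie in a disjoint union of an edge with a triangle or with a three-edge path. Deleting a suitable vertex then leaves at most two missing edges, and these are disjoint.

Since $3<\sqrt2L$, the contacts around any triangle of the graph add up to $(\pm L,0)$ or $(0,\pm L)$. Call the triangle *horizontal* or *vertical* accordingly.

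Put a vertex of a horizontal triangle at the origin. Its two neighbors are unit vectors $n,n'$, one pointing right and one left, with $|(L,0)-(n-n')|=1$. Call $nn'$ a *horizontal chord*. Then:

1. The abscissae of $n$ and $n'$ are at least $(L^2-3)/(2L)$ in absolute value. So $n,n'$ are within $61^\circ$ of the horizontal.
2. The chord has length at least $L-1$ and is within $\arcsin(1/L)<26^\circ$ of the horizontal.

A neighbor lying on chords of both kinds is within $16^\circ$ of a diagonal. Each quadrant holds at most one such neighbor. By item 2, no chord joins two of them in opposite quadrants.

**Wheels.** Up to symmetry, the four chords at the hub have one of the patterns HHHH, HHVV, HHHV, HVHV.

In HHHH, consecutive chords form an angle of at least $30^\circ$, so their slopes alternate in sign. The ordinate then changes monotonically around the cycle, which is absurd. In HHVV, the two neighbors on chords of both kinds lie in the same quadrant. In HHHV, the vertical chord joins opposite quadrants.

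In HVHV the chords are the sides of an inscribed quadrilateral, so $L-1\le\sqrt2$ and $w>0.7$. The right vertical chord has ends with abscissae $a\le b$. By items 1 and 2, $b-a<0.4$ and $a\le w$. Suppose the sixth point has abscissa $x\in(0,L/2]$.

- If $x\ge a$, it forms with these two ends a triple of spread at most $\max(0.4,\ 3/(2L))<w$.
- If $x<a$, it lies strictly between the hub and an end whose abscissae differ by at most $w$.

Both contradict the strip rule. By symmetry both coordinates of the sixth point vanish, so it is the hub. Thus there is no wheel.

**The graph $K_4$.** Three chords of one kind cannot form a triangle. So two of the four triangles are horizontal and two are vertical. The horizontal ones give a unit rhombus whose diagonals satisfy $|(L,0)-D_1|=|(0,L)-D_2|=1$.

Being perpendicular, the diagonals make the same angle $\theta$ with their axes. Both lengths solve $\ell^2-2L\ell\cos\theta+L^2-1=0$, whose roots have product greater than 4. So the lengths are equal, and the rhombus is a square.

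The rest of the torus is a convex octagon with unit sides and fourfold symmetry. Its exterior angles are $\omega$ and $90^\circ-\omega$, where $\omega=45^\circ-\theta-\arcsin(\sqrt2\sin\theta)$. From $\cos\theta=(L^2+1)/(2\sqrt2L)>0.964$ we get $\omega>7^\circ$.

Erect equilateral triangles inward on the sides of the octagon. Their apexes have squared distance
$$\tfrac14\big[2+(\sqrt3-1)^2-2(\sqrt3-1)(\cos\omega+\sin\omega)\big]<\tfrac14$$
from the center. By Proposition 3.3 only one more point fits, a contradiction.

### 6.2. Second step: the room left by the triangle

First let $L=L_6$, and take any six-point packing with a unit equilateral triangle. By symmetry its vertices are $P=(0,0)$, $Q=e(\theta)$, $R=e(\theta+60^\circ)$, with $0\le\theta\le15^\circ$. A prime, a plus sign and a double prime denote translation by $(L,0)$, $(0,L)$ and $(L,L)$.

The torus is the union of the triangles $PQR$ and $RQ^+P^+$ and the hexagon $RQP'R'P''Q^+$. The triangles contain no further point. For the second, apply Proposition 3.3 with every $K_i$ equal to $P^++e(\theta-60^\circ)$. This point is at distance $|(0,L)-\sqrt3\,e(\theta+90^\circ)|<1$ from $R$.

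Let $\varphi=25^\circ,35^\circ,40^\circ$ for $\theta$ in $[0,7^\circ]$, $(7^\circ,12.5^\circ]$, $(12.5^\circ,15^\circ]$ respectively. Put
$$\begin{aligned}
K_1&=R+e(\theta)=Q+e(\theta+60^\circ),\\
K_2&=Q+e(\mu(\theta))=P'+e(180^\circ-\nu(\theta)),\\
K_3&=P'+e(\theta+120^\circ)=R'-e(\theta),\\
K_4&=R'+e(90^\circ+\nu(30^\circ-\theta))=P''-e(90^\circ-\mu(30^\circ-\theta)),\\
K_5&=P''-e(90^\circ-\varphi),\\
K_6&=P''-e(\mu(\theta))=Q^++e(-\nu(\theta)),\\
K_7&=Q^+-e(90^\circ+\mu(30^\circ+\theta))=R+e(90^\circ-\nu(30^\circ+\theta)).
\end{aligned}$$
For $\theta>12.5^\circ$ we take $K_3=K_2$ instead. This point is within 1 of $R'$, because $\theta+\nu(\theta)>60^\circ$.

By Proposition 3.3, with $P''$ repeated, each of the other three points lies in the convex hull of $\{K_1,K_2,K_3,K_4,K_5\}$ or of $\{K_1,K_5,K_6,K_7\}$. We check that all distances within these two sets are less than 1, except that $K_1K_4$, $K_1K_6$ and $K_2K_4$ equal 1 when $\theta=0$.

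- Each of the pairs $K_1K_2$, $K_2K_3$, $K_4K_5$, $K_5K_6$, $K_6K_7$, $K_7K_1$ spans an arc of less than $60^\circ$ on a unit circle. For the original $K_3$, also $|K_3-K_1|=|(L,0)-2e(\theta)|<0.8$.
- For $K_1K_4$ apply Lemma 1(a) to $R,R'$. For $K_1K_6$ apply it to $Q,Q^+$, with the axes exchanged. Both conditions become Lemma 1(c).
- For $K_2,K_3$ against $K_4,K_5$, apply Lemma 1(a) to $P'',P'$. We need $\beta<\nu(\alpha)$, where $\beta$ is $90^\circ-\nu(\theta)$ or $30^\circ+\theta$, and $\alpha$ is $\mu(30^\circ-\theta)$ or $\varphi$. On $[\mu(30^\circ),30^\circ]$ the function $\nu$ has equal values at the two ends. So there $\nu(\alpha)\ge90^\circ-\nu(0)\ge\beta$, with equality only for $K_2K_4$ at $\theta=0$. For $\varphi=35^\circ$ we have $\beta<44.4^\circ<\nu(35^\circ)$. For $\varphi=40^\circ$ we have $\beta<42.2^\circ<\nu(40^\circ)$.
- By the Appendix, $K_5-K_7$ has width less than $0.991$ and height less than $0.1$. Finally, $|K_1|=\sqrt3$, $2.5<|K_5|<2.62$ and $\angle K_1PK_5<8^\circ$, so $|K_5-K_1|<0.94$.

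Two of the three points lie in the same hull. Hence $\theta=0$, and the three include one of the pairs $K_1K_4$, $K_1K_6$, $K_2K_4$. Reflecting in the line $x=\frac12$, we see that they also include one of $K_3K_7$, $K_3K_6$, $K_2K_7$. The two pairs share a point, and $|K_3-K_1|<1$. So the points are $K_2,K_4,K_7$, which is the arrangement of Theorem 1.

Now suppose $L<L_6$. Cut the torus along a vertical and a horizontal line missing the triangle and all the points, and insert strips of width $L_6-L$. No distance decreases, so we obtain the arrangement just found. That arrangement has closed chains of contacts around the torus in both directions. But a step crossing an inserted strip is longer than 1. This contradiction proves Theorem 1. ∎

## 7. Proof of Theorems 2 and 3

Let $L=1+\sqrt3$, and consider any packing of seven points.

### 7.1. First step: finding a fence

Take a vertical strip of width $X$ with a point of the packing on each boundary line. The ordinates of these two points cut it into two closed rectangles. The strip is a *fence* if both rectangles have height at least $X$ and each contains a further point of its own. We also allow the axes to be exchanged.

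**Lemma 4.** *There is a fence.*

*Proof.* Suppose not. Any sequence of five terms has a monotone subsequence of three [8]. Cutting both cyclic orders at one point, we get a monotone 4-cycle; compare [5]. After a reflection it is decreasing.

Lift it to $P_1,\dots,P_4$, with $P_{i+4}=P_i+(L,-L)$, and let $s_i$ be the sum of the coordinates of $P_i$. The rectangle with lower left corner $P_i$ and upper right corner $P_{i+2}+(0,L)$ has semiperimeter $L+s_{i+2}-s_i$. The adjacent rectangles contain $P_{i+1}$ and $P_{i+3}$. Since there is no fence,

$(*)$ *if this rectangle contains a further point, then $s_{i+2}>s_i$.*

Choose a decreasing 4-cycle minimizing $|s_3-s_1|+|s_4-s_2|$, and number it so that $s_3\ge s_1$ and $s_4\ge s_2$. The *cell* $(i,j)$ consists of the points between $P_i$ and $P_{i+1}$ in abscissa, and between $P_j$ and $P_{j+1}$ in ordinate.

The cells $(i,i)$ are empty by Lemma 3. By $(*)$, so are those in $\{3,4\}\times\{1,2\}$ and $\{4,1\}\times\{2,3\}$. There remain the *central* cell $(2,4)$ and the *side* cells $(1,4)$, $(2,1)$, $(2,3)$, $(3,4)$. The half-turn and the exchange of axes permute the side cells transitively.

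A point $r$ of $(1,4)$ lies above and to the right of $P_1$, and can replace it in the cycle. By minimality its coordinate sum is at least $s_3$. By $(*)$ the rectangle from $r$ to $P_3+(0,L)$ is empty. Hence $(2,3)$ is empty, and every central point is lower than $r$. With Lemma 3 it also follows that $r$ is alone in its cell. So there are at most two side points, and there is a central point $z$.

Suppose there are two side points, say $r\in(1,4)$ and $r'$. If $r'\in(2,1)$, then $rzr'P_3P_4$ is a decreasing 5-cycle. If $r'\in(3,4)$, the two cyclic orders are
$$P_1,r,P_2,z,P_3,r',P_4\qquad\text{and}\qquad r,z,r',P_1,P_2,P_3,P_4 .$$
Following the second order gives seven steps in one quadrant with total $\rho=3L$. Each passes over a point in abscissa, so none is steep. Lemma 2(b) gives $3L\ge\frac72(1+m)$, which is false.

So there are two central points $z,z'$ and a third point $r$, which is central or, by symmetry, in $(1,4)$. These three do not form a monotone triple, since with $P_3,P_4$ or with $P_3,P_2$ they would form a 5-cycle. Up to symmetry and renaming, $z'$ is above and to the right of $z$, and $r$ is above and to the left of $z$.

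Then $rzP_3P_4$ is a decreasing 4-cycle. The rectangle from $z$ to $P_4+(0,L)$ contains $z'$, and the one from $P_4$ to $z+(L,0)$ contains a lift of $P_2$. This contradicts $(*)$. ∎

### 7.2. Second step: the points beside a fence

In Sections 7.2 and 7.3 we assume that **no two points are antipodal**, and derive a contradiction.

Take any fence. Let its two boundary points be $o=(0,0)$ and $p=(-X,-Y)$, with $X\le Y\le m$; then $X<m$. Put $\delta=m-Y$ and $\sigma=Y-X$.

The lower rectangle $[-X,0]\times[-Y,0]$ contains a point $b$. By Lemma 2(c), after a half-turn exchanging $o$ and $p$ if necessary,
$$b-p=(A,u)\ \text{is flat},\qquad o-b=(a,v)\ \text{is steep},\qquad Y\ge1 .$$

By the strip rule, every other point of the fence is at horizontal distance at least $\frac12$ from $o$. It is at horizontal distance at most $\frac12$ from $p$. Otherwise its steps to the two corners would have widths in $[\frac12,h)$ and total $\rho>2m$, which exceeds the semiperimeter of either rectangle.

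Let $q=(-B,H)$ be a rightmost further point of the upper rectangle. Put $a'=X-B$ and $v'=L-Y-H$. Then
$$B\ge\tfrac12,\qquad a'\le\tfrac12,\qquad v'\ge h,\qquad H\le\tfrac12+\delta\le h .$$

No fifth point $r$ has abscissa in $(-X,0]$. Indeed, the strip rule for $p,q,r$ would put it at abscissa $\frac12-X$. By Lemma 2(c) it would then lie in the upper rectangle, and $q$ would have the same abscissa. One of $q,r$ would be $p+(\frac12,h)$, which lies below that rectangle.

So the three remaining points have lifts with $0<x\le L-X$. By the strip rule,
$$\tfrac12-a\le x\le L-B-\tfrac12,\qquad \tfrac12-Y\le y\le L-v-\tfrac12. \tag{1}$$
Call such a point *low* if $y\le H-\frac12$, *high* if $y\ge\frac12$, and *middle* otherwise. Primes and plus signs on points denote translations, as in Section 6.2.

**Lemma 5.** *There is exactly one point of each kind, and $H\ge\frac12$.*

*Proof.* It suffices to show that there is at most one of each kind, and that a middle point forces $H\ge\frac12$.

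*Low points.* Let $r=(x,y)$ be low. The rectangle with corners $r,q'$ has sides $X'=L-B-x$ and $Y'=H-y$. By (1), $Y'\le L-v'-\frac12\le m$.

We also have $X'\le m$, that is, $B+x\ge m$. Indeed $|y|\le h$, so $x\ge\frac12$. If $o\to q$ is flat, then $B>h$. If $o\to r$ is flat, then $x>h$. Otherwise both are slanted and $B+x\ge2m-Y'$. As $r,q$ are not antipodal, Lemma 2(c) applies to this rectangle.

Let $\tilde r$ be a second low point, not to the left of $r$. Its step to $q'$ is slanted, so it is outside the rectangle and hence lower than $r$. The step $r\to\tilde r$ has width at most $X'-\frac12\le h$. So the steps $r\to\tilde r\to p'$ have heights at least $\frac12$, adding up to at most $L-v'-\frac12\le m$. Both are therefore slanted. But their total $\rho$ is at most
$$(m-a')+(L-v'-\tfrac12)\le3m-\tfrac32<2m .$$

*High points.* Let $r=(x,y)$ and $\tilde r$ be high, with $\tilde r$ not to the right of $r$. If $x\le L-X-\frac12$, the rectangle with corners $r,b^+$ has both sides less than $m$. The preceding argument then works with $b^+,o,a,v$ in place of $q',p',a',v'$.

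Suppose $x>L-X-\frac12$. Then $r\to p''$ is steep, so $t(r)>\sigma+c$. If $y\ge H$, Lemma 2(b) for $o'\to q'\to r$ would give $t(r)\le L-1-m=c$. This argument did not use $\tilde r$, so
$$\text{a high point with } x>L-X-\tfrac12 \text{ has } y<H. \tag{2}$$

Now $r\to q'$ has height at most $\delta$, hence width at least $1-\kappa\delta$. So $r\to p''$ has width at least $\frac12-\kappa\delta$ and height at most $h+\delta$. This gives
$$t(r)\le\sigma+c+(1+\kappa)\delta .$$
The strip rule for $r,q,\tilde r$ puts $\tilde r$ at least $\frac12$ above $r$, and by (1) it is less than $h$ above $r$. So both steps $b^+\to\tilde r\to r$ are slanted. Since $a<X-h=\frac12-\delta-\sigma$, we get
$$t(r)\ge v-a\ge1-(1+\kappa)a>c+(1+\kappa)(\delta+\sigma),$$
a contradiction.

*Middle points.* The strip rule for $o$, $q$ and a middle point gives $H\ge\frac12$. So middle points have ordinates in $(0,\frac12)$. Two of them, together with $o$, would violate the strip rule. ∎

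**Lemma 6.** *Every fence has $X>0.959$ and $\sigma<\Lambda(\delta)-c$.*

*Proof.* By Lemma 5 the step $o\to q$ is slanted, and $v'\le h+\delta$. Hence
$$\sigma=2m-(B+H)-(a'+v')\le m-v'-f(v').$$
The right side is convex on $[h,h+\frac18]$. It vanishes at $h$ and is less than $\frac14$ at $h+\frac18$.

If $\delta\le\frac18$, this gives $\sigma\le2\delta$. So $\delta>0$ and $X\ge m-\frac38>0.99$. Also $\Lambda(\delta)-c\ge2.4\,\delta$ by concavity, since $\Lambda(\frac18)-c>0.312$.

If $\delta\ge\frac18$, then $u+f(u)\le m-\frac18$ gives $u<0.282$. So $X\ge f(u)>0.959$ and $\sigma<0.283<\Lambda(\delta)-c$. ∎

### 7.3. Third step: forcing an antipodal pair

Choose a fence with the largest $\sigma$. Let its low, middle and high points be $r_1=(x_1,-g)$, $r_2=(x_2,y_2)$ and $r_3=(x_3,y_3)$. The steps $o\to r_2$ and $q'-r_2=(A',u')$ are flat. The strip rule and (2) give
$$g>0,\qquad g+y_2\ge\tfrac12,\qquad y_3\ge y_2+\tfrac12>H,\qquad x_3\le L-X-\tfrac12 .$$

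**Claim 1: $x_1\le x_2$.** Suppose not. Neither of the steps $r_2\to r_1\to p'$ is flat, so Lemma 2(b) gives $t(r_2)\le\sigma+c$. Let $(T,S)=r_2-b$. Since $t(b)=\sigma+A-u$, Lemmas 2(c) and 6 give
$$S-T\ge A-u-c>\sigma .$$

If $x_3\le x_2$, the steps $b^+\to r_3\to r_2$ have total $\rho=T+L-S<2m$. The first is slanted, so the second is steep, and $L-S>m$. The strip between $b$ and $r_2$ contains $o$ and $r_3$, and is a fence with a larger $\sigma$. This is impossible.

If $x_3>x_2$, the strip between $r_2$ and $p'$ has width $L-X-x_2<0.91$. It contains $r_1$ in one rectangle and $r_3$ in the other. Both heights are at least 1 by Lemma 2(c). So it is a fence, contrary to Lemma 6.

Thus $r_2$ lies in the rectangle with corners $r_1,q'$, and $r_2-r_1=(a'',v'')$ is steep.

**Claim 2: $x_2-x_3\ge\frac12$.** Otherwise $|x_2-x_3|<\frac12$, because $x_2>h$ and $x_3<m$. Then $y_3>y_2+h>2h-g\ge L-Y-\frac12$, so $r_3\to p''$ is flat. Hence $x_3<L-X-h\le x_1+\frac12$, where we used $X'\le m$. Now $r_1,r_2,r_3$ violate the strip rule.

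So both steps $b^+\to r_3\to r_2$ are slanted, and $t(r_2)\ge t(b)$. As $B+H\ge m$, this gives
$$(A-u)+(A'-u')\le m,\qquad\text{and hence}\qquad u+u'\ge\tfrac12 \tag{3}$$
by Lemma 2(a).

**Claim 3: $g\ge\frac12$.** Otherwise $x_1>h$. Following the path $p,b,o,r_1,r_2,q'$ we have
$$A+a+x_1+a''+A'=L+a',\qquad u+v-g+v''+u'=L-v'.$$
By Lemma 2(a),
$$(a+a'')-\kappa(u+u')<c,\qquad (u+u')-\kappa(a+a'')<c .$$
These imply $u+u'<c/(1-\kappa)=\frac12$, contrary to (3).

So $o\to r_1$ and $o\to q$ are both slanted, and $X'\le Y'$. Introduce the nonnegative numbers
$$\xi=Y-g-\tfrac12,\qquad \xi'=H-\tfrac12,\qquad \varepsilon=v'-h .$$
Then $Y=m-\xi'-\varepsilon$, $Y'=m-\xi-\varepsilon$ and $g=h-\xi-\xi'-\varepsilon$. Apply Lemma 2(c) to $b$ and to $r_2$. With (3) it gives
$$\Lambda(\xi+\varepsilon)+\Lambda(\xi'+\varepsilon)\le m. \tag{4}$$
Put $\zeta=\min(\xi,\xi')$ and $\eta=m(\zeta+\varepsilon)$. The same lemma and (3) place both $u$ and $u'$ in $[\eta,\frac12-\eta]$. Since $2\Lambda(0.13)>1.374>m$, we have $\zeta+\varepsilon<0.13$, and so $\eta<0.18$.

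Next, $F(0.18,0.38)>2.737>L$. By concavity, $F>L$ on the pentagon with vertices
$$(0,0),\quad(\tfrac12,0),\quad(0.38,0.18),\quad(0.18,0.38),\quad(0,\tfrac12),$$
except at $(\frac12,0)$ and $(0,\frac12)$. The strip rule for $p,b,r_1$ and for $o,r_2,q$ says that $F(u,\frac12+\xi-u)\le L$ and $F(u',\frac12+\xi'-u')\le L$. Therefore $\xi,\xi'\ge\eta/3$, which yields $\zeta\ge0.83\,\varepsilon$.

It follows that $(\xi,\xi',\varepsilon)$ is a nonnegative combination of
$$V_1=(c,0,0),\qquad V_2=(0,c,0),\qquad V_3=(0.058,\,0.058,\,0.072).$$
The left side of (4) is concave, increases strictly along rays, and is at least $m$ at each $V_i$. So the point lies in the tetrahedron with vertices $0,V_1,V_2,V_3$.

Finally, the widths of the steps $o\to r_1\to p'\to q'\to o'$ add up to $L$. Hence
$$f(h-\xi-\xi'-\varepsilon)+f(\tfrac12+\xi)+f(h+\varepsilon)+f(\tfrac12+\xi')\le L .$$
The left side is strictly concave on the tetrahedron. It equals $L$ at $0$, $V_1$ and $V_2$, and exceeds $2.741>L$ at $V_3$. So the point is $0$, $V_1$ or $V_2$, and all four steps are contacts.

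If $\xi'=0$, then $X=Y=m$. If $\xi=0$, then $X'=Y'=m$. Either way two points are antipodal, which is the contradiction we wanted.

### 7.4. Fourth step: packings with an antipodal pair

Every packing of seven or eight points thus contains an antipodal pair, say $o,o^*$. The two steps from any other point to the nearest lifts of $o$ and $o^*$ have total $\rho=2m$. By Lemma 2(a), the point lies in one of the unit squares $\mathcal A$, $\mathcal B$ centered at $(m,0)$ and $(0,m)$.

Their corners are $e_{30},e_{150},e_{210},e_{330}$ and $e_{60},e_{120},e_{240},e_{300}$ respectively. Each corner of $\mathcal A$ has a *partner* in $\mathcal B$, $30^\circ$ away, and partners cannot both be occupied. The *axis points* of a square are the four points on its axes at distance $c$ from its center.

Two points in the same closed half (upper, lower, left or right) of a square form with $o$ or $o^*$ a triple of spread at most $\frac12$. By the equality case of the strip rule, they are
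$$\text{two adjacent corners, or an axis point and a corner farthest from it.}\tag{5}$$
Among three points of a square, two share a horizontal half and another two share a vertical half. Hence three points are either three corners, or two adjacent corners and the far axis point. Four points are the four corners, and five do not fit.

By symmetry, $\mathcal B$ holds at least three points, so two adjacent corners of it are occupied. We claim that any two points of $\mathcal A$ then satisfy (5).

Only points $P,P'$ in opposite quarters of $\mathcal A$ need attention. One of these quarters, say that of $P$, has a corner whose partner $Z$ is occupied. By symmetry take $Z=e_{300}$. Then $P-Z\in[c,h]^2$, so this step is slanted. The opposite corner of $\mathcal A$ is $Z+(m,m)$. Its difference from $P$ has coordinates in $[\frac12,h]$ with sum at most $m$, hence length at most 1. So $P'$ is that corner and $P$ is an axis point, as claimed.

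**Eight points.** Two points of $\mathcal A$ need a corner, so $\mathcal B$ cannot hold four. Each square therefore holds two adjacent corners and the far axis point. This is the arrangement of Theorem 3. It is a translate of
$$\{(\pm\tfrac12,0),\,(0,\pm h)\}+\{(0,0),\,(m,m)\}.$$
The reflections in the axes, the translation by $(m,m)$ and the map $(x,y)\mapsto(y,x+m)$ permute these points transitively. So deleting any one of them gives (b).

**Seven points.** Up to symmetry there are three cases.

- $\mathcal B$ holds its four corners. The last point is any $(m+x,y)$ with $|x|,|y|\le\frac12$ and $(h-|x|)^2+(h-|y|)^2\ge1$. This region is star-shaped, and we get (a).
- $\mathcal B$ holds $e_{90},e_{240},e_{300}$. Up to reflection, $\mathcal A$ holds $e_{150}$ and one of $e_{30}$, $(m,-c)$, $e_0$. The first two choices give (b), and the last gives (c).
- $\mathcal B$ holds $e_{60},e_{240},e_{300}$. Then $\mathcal A$ holds $e_{150}$ and one of $e_0$, $(m,-c)$, and a symmetry exchanges these choices. The half-turn $z\mapsto e_{300}-z$ carries the first to (c).

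The three types are distinct. Only (a) contains a unit square parallel to the axes, while (b) has 15 contacts and (c) has 14.

Every packing in these lists has a contact. A packing in a smaller torus would scale up to one without contacts, so none exists. This proves Theorems 2 and 3. ∎

## 8. Conclusion

The optimal packings of six, seven and eight circles follow from the strip rule, a count of contacts and a few evaluations of elementary functions. We do not treat $N=9$, for which the only confirmation we know is the computation in [14].

## Appendix. Numerical bounds

For $L=L_6$, in degrees and correct to $0.01$:

| $\alpha$ | 0 | 7 | 12.5 | 15 | 25 | 30 | 35 | 37 | 40 | 42.5 | 45 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\mu$ | 41.52 | 36.35 | 31.70 | 29.45 | 19.72 | 14.40 | 8.66 | 6.18 | 2.20 | −1.51 | −5.80 |
| $\nu$ | 41.52 | 45.61 | 47.90 | 48.64 | 49.47 | 48.48 | 46.39 | 45.20 | 42.93 | 40.49 | 37.30 |

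In Section 6.2,
$$K_7=\big(\cos\theta+\sin\mu(30^\circ+\theta),\ \ L+\sin\theta-\cos\mu(30^\circ+\theta)\big).$$
Since $\mu$ decreases, the values at the ends of each range give the following bounds.

| $\theta$ | $K_5$ | abscissa of $K_7$ | ordinate of $K_7$ |
|---|---|---|---|
| $[0,7^\circ]$ | $(2.0748,\,1.5912)$ | $[1.100,\,1.249]$ | $[1.497,\,1.651]$ |
| $(7^\circ,12.5^\circ]$ | $(1.9239,\,1.6783)$ | $[0.949,\,1.101]$ | $[1.619,\,1.720]$ |
| $(12.5^\circ,15^\circ]$ | $(1.8547,\,1.7314)$ | $[0.864,\,0.951]$ | $[1.713,\,1.762]$ |
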